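\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{url}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}

\begin{document}

\title{{\huge Tetrahedra on deformed discs}\\
{\huge and a mapping degree modulo four}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Blagojevi\'c and Ziegler: a
$2$-sphere topologically embedded in $\R^3$, or in any metric space, contains
four distinct points that form a quadrilateral with equal sides and equal
diagonals. The proof deforms a $3$-sphere of parallelograms until one side has
length zero. If no such quadrilateral appeared on the way, one and the same
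mapping degree would be both $2$ modulo $4$ and zero. Neither group cohomology
nor spectral sequences are needed, and the sphere can be replaced by a disc.
\end{abstract}

\section{Introduction}

The topological Borsuk problem \cite{Soi} and the square peg problem
\cite{Shn} both ask for metrically regular configurations in a space of which
only the topology is known. With these problems in mind, Blagojevi\'c and
Ziegler \cite{BZ} proved that every deformed $2$-sphere contains the vertices
of a tetrahedron with the symmetries of a square. They determine the cohomology
of an $8$-dimensional configuration space as a $\Z_4$-module, and then obtain
its integral Fadell--Husseini index from a Serre spectral sequence with local
coefficients. Angel and Borja \cite{AB} adapted this method to $p$-gons for odd
primes~$p$. For smooth spheres in Euclidean space one can instead use
Stromquist's theorem on space curves \cite{Str}, but we know of no other proof
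for continuous embeddings.

We prove the following stronger statement, using only the Brouwer degree and
Sard's theorem.

\begin{theorem}\label{Th:Main}
Let $D\subset\R^2$ be the closed unit disc, let $(M,d)$ be a metric space, and
let $f:D\to M$ be continuous and injective. Then $D$ contains four distinct
points $\xi_1,\xi_2,\xi_3,\xi_4$ for which the distances
$d_{jk}:=d(f(\xi_j),f(\xi_k))$ satisfy
\begin{equation}\label{eq:square}
d_{12}=d_{23}=d_{34}=d_{41}\qquad\text{and}\qquad d_{13}=d_{24}.
\end{equation}
\end{theorem}

\begin{remark}
Given a continuous injective map $S^2\to M$, restrict it to a closed
hemisphere. This yields \cite[Theorem 1.1]{BZ}, including its version for
metric spaces. As in \cite{BZ}, a planar square counts as a tetrahedron. The
topological theorem of \cite{BZ} also follows from our argument
(Section~\ref{Sec:Omega}).
\end{remark}

\begin{remark}
The test map below is that of \cite{BZ} in complex coordinates, and the check
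that the four points are distinct is also taken from there. A $3$-sphere of
planar configurations was used by Soibelman \cite{Soi} to find equilateral
triangles. Theorem~\ref{Th:Degree} is an instance of a classical congruence for
degrees of equivariant maps, which goes back to Krasnosel'ski\u{\i}; see
\cite{KB}. We prove it in full by following the zeros of a generic homotopy, as
in the geometric proof of the Borsuk--Ulam theorem in \cite[Section 2.2]{Mat}.
The step we believe to be new is the deformation \eqref{eq:q}, which gives up
the symmetry and takes the place of the index computation.
\end{remark}

\section{Reduction to a question about degrees}

The \emph{degree} $\deg F$ of a continuous map $F:S^3\to\CC^2\setminus\{0\}$
means the Brouwer degree of $F/|F|:S^3\to S^3$. It is invariant under
homotopies that avoid $0$, and it vanishes if $F/|F|$ is not surjective.

\subsubsection*{Two $\Z_4$-actions.}

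Let $S^3$ be the unit sphere of $\CC^2$. The group $\Z_4$ acts freely on it by
$p\mapsto ip$. On the target $\CC^2$ we let the generator act by
\[
\rho(a,b)=(ia,-b).
\]
Both generators are orientation-preserving isometries. A map $F:S^3\to\CC^2$ is
\emph{equivariant} if $F(ip)=\rho F(p)$ for all $p$.

\subsubsection*{The configurations.}

Write $p\in S^3$ as $p=x+iy$ with $x,y\in\R^2$, so that $|x|^2+|y|^2=1$. For
$0\le t\le 1$ define
\begin{equation}\label{eq:q}
q_t:S^3\to D^4,\qquad q_t(x+iy)=(x,\;y,\;-tx,\;-ty).
\end{equation}
At $t=1$ these are parallelograms, possibly degenerate, and at $t=0$ the last
two vertices coincide. As $x$ and $y$ are not both zero, every quadruple
$(\xi_1,\xi_2,\xi_3,\xi_4)=q_t(p)$ satisfies
\begin{equation}\label{eq:diag}
\xi_1\ne\xi_3\qquad\text{or}\qquad\xi_2\ne\xi_4 .
\end{equation}
Let $\omega(\xi_1,\xi_2,\xi_3,\xi_4)=(\xi_4,\xi_1,\xi_2,\xi_3)$ be the cyclic
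shift. Then $q_1(ip)=(-y,x,y,-x)=\omega q_1(p)$.

\subsubsection*{The test map.}

Define the continuous map $\tau=(a,b):D^4\to\CC^2$ by
\[
a=(d_{12}-d_{34})+i\,(d_{23}-d_{41}),\qquad
b=(d_{12}-d_{23}+d_{34}-d_{41})+i\,(d_{13}-d_{24}).
\]
It vanishes exactly when \eqref{eq:square} holds. The shift $\omega$ replaces
$(d_{12},d_{23},d_{34},d_{41})$ by $(d_{41},d_{12},d_{23},d_{34})$ and
exchanges $d_{13}$ and $d_{24}$, so it replaces $(a,b)$ by $(ia,-b)$. Hence
$\tau\circ q_1$ is equivariant.

\begin{proposition}\label{Prop:Reduction}
If the conclusion of Theorem~\ref{Th:Main} fails for $f$, then $\tau\circ q_1$
is an equivariant map $S^3\to\CC^2\setminus\{0\}$ of degree $0$.
\end{proposition}

\begin{proof}
Suppose that $\tau(q_t(p))=0$ for some $t$ and $p$. Then \eqref{eq:square}
holds. By \eqref{eq:diag} and the injectivity of $f$ we have $d_{13}=d_{24}>0$,
and so $2d_{12}=d_{12}+d_{23}\ge d_{13}>0$. All six distances are therefore
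positive and the four points are distinct, contrary to the hypothesis.

Thus the homotopy $\tau\circ q_t$ avoids $0$, and
$\deg(\tau\circ q_1)=\deg(\tau\circ q_0)$. At $t=0$ we have $d_{34}=0$, whence
$\operatorname{Re}a=d_{12}\ge0$. The normalization of $\tau\circ q_0$ therefore
misses the point $(-1,0)$, and its degree is $0$.
\end{proof}

To prove Theorem~\ref{Th:Main} it remains to rule out degree $0$.

\begin{theorem}\label{Th:Degree}
Every continuous equivariant map $F:S^3\to\CC^2\setminus\{0\}$ has
$\deg F\equiv2\pmod 4$.
\end{theorem}

\section{Proof of Theorem \protect\ref{Th:Degree}}

We join $F$ by a straight line to an equivariant map of degree $2$ and count
the zeros on the way. Two textbook facts are used; neither involves a group
action.

\begin{itemize}
\item[(A)] Let $H:S^3\times[0,1]\to\R^4$ be smooth, with no zeros on the
boundary and with $0$ as a regular value. Then $H$ has finitely many zeros, and
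$\deg H(\cdot,1)-\deg H(\cdot,0)$ is the sum of the signs of its Jacobian at
these zeros, the cylinder being oriented as a spherical shell in $\R^4$.
(This is \cite[\S5, Lemma 1]{Mil}, applied after removing a small ball around
each zero, as in \cite[\S6]{Mil}.)

\item[(B)] Let $N$ be a smooth manifold without boundary, $\Lambda\subset\R^m$
an open set, and $\Phi:N\times\Lambda\to\R^4$ a smooth submersion. Then $0$ is
a regular value of $\Phi(\cdot,\lambda)$ for almost every $\lambda\in\Lambda$.
(This is the parametric form of Sard's theorem \cite[Chapter 2, \S3]{GP}.)
\end{itemize}

We may assume that $F$ is smooth. Indeed, choose a smooth $F':S^3\to\CC^2$ with
$|F'-F|<\min|F|$ everywhere. The average
$p\mapsto\frac14\sum_{k=0}^3\rho^{-k}F'(i^kp)$ is smooth and equivariant, and it
satisfies the same estimate. So it has no zeros and has the same degree as $F$.

\subsection{Maps of degree two}

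Let $u,v$ be the complex coordinates of $p\in S^3$. The map $G(u,v)=(u,v^2)$ is
equivariant and has no zeros on $S^3$. Its normalization takes the value
$(0,1)$ only at the two points $(0,\pm1)$. At both, its derivative in the
coordinates $(\operatorname{Re}u,\operatorname{Im}u,\arg v)$ is
$\operatorname{diag}(1,1,2)$. Hence $\deg G=2$.

For every $\lambda\in\CC^4$ the map
\[
G_\lambda(u,v)=(\lambda_1u+\lambda_2v,\;\lambda_3u^2+\lambda_4v^2)
\]
is equivariant as well. Let $\Lambda$ be an open ball around $(1,0,0,1)$, so
small that $|G_\lambda-G|<|G|$ on $S^3$ for all $\lambda\in\Lambda$. These maps
$G_\lambda$ have no zeros and have degree $2$.

\subsection{Counting zeros}

For $\lambda\in\Lambda$ consider
\[
H_\lambda:S^3\times[0,1]\to\CC^2,\qquad
H_\lambda(p,s)=(1-s)F(p)+s\,G_\lambda(p).
\]
There are no zeros with $s=0$ or $s=1$. For fixed $p$ and $0<s<1$, the
derivative with respect to $\lambda$ is the linear map
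$\mu\mapsto sG_\mu(p)$ from $\CC^4$ to $\CC^2$, which is onto because
$(u,v)\ne(0,0)$. By (B) we can fix $\lambda\in\Lambda$ such that $0$ is a
regular value of $H_\lambda$.

Since $H_\lambda(ip,s)=\rho H_\lambda(p,s)$, the zeros fall into orbits
$\{(i^kp,s):k=0,1,2,3\}$ of exactly four points. The four zeros in an orbit
have the same sign, by the chain rule, because $p\mapsto ip$ and $\rho$
preserve orientation. By (A), the number $2-\deg F$ is divisible by $4$. This
proves Theorem~\ref{Th:Degree}, and with Proposition~\ref{Prop:Reduction} it
proves Theorem~\ref{Th:Main}. \qed

\section{Concluding remarks}

\subsection{\label{Sec:Omega}The configuration space of the sphere}

Blagojevi\'c and Ziegler deduce their geometric result from a statement about
\[
\Omega=\{(\xi_1,\xi_2,\xi_3,\xi_4)\in(S^2)^4:\ \xi_1\ne\xi_3\text{ or }\xi_2\ne\xi_4\},
\]
namely that it admits no map to the sphere $S(U_4\times U_2)$ that is
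equivariant for the dihedral group $D_8$ \cite[Theorem 2.2]{BZ}. Here
$U_n\subset\R^n$ consists of the vectors with coordinate sum zero, and
$\omega\in D_8$ shifts the coordinates of $\Omega$, $U_4$ and $U_2$ cyclically
to the right. We recover this statement too, using only the subgroup
$\Z_4=\langle\omega\rangle$.

The linear isomorphism $U_4\times U_2\to\CC^2$ given by
\[
(s_1,s_2,s_3,s_4;r_1,r_2)\longmapsto
\bigl(s_1-s_3+i(s_2-s_4),\ s_1-s_2+s_3-s_4+i(r_1-r_2)\bigr)
\]
turns $\omega$ into $\rho$. So suppose that
$\alpha:\Omega\to\CC^2\setminus\{0\}$ is continuous and satisfies
$\alpha\circ\omega=\rho\circ\alpha$. Write $S^2=\R^2\cup\{\infty\}$. By
\eqref{eq:diag} every $q_t$ maps into $\Omega$, and Theorem~\ref{Th:Degree}
gives
\[
\deg(\alpha\circ q_0)=\deg(\alpha\circ q_1)\equiv2\pmod4 .
\]
Let $W$ be $S^2\times S^2$ with the open unit ball of $\R^2\times\R^2$ removed.
This is a compact oriented manifold with boundary $S^3$, and
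$(x,y)\mapsto(x,y,0,0)$ extends $q_0$ to a map $W\to\Omega$. Thus
$\alpha\circ q_0$ extends over $W$ without zeros. As the fundamental class of
$S^3$ vanishes in $H_3(W;\Z)$, we get $\deg(\alpha\circ q_0)=0$, a
contradiction.

\subsection{The modulus four}

The two degrees that we compare are both even, so their parity gives no
contradiction, and the signs in (A) are essential. This is the elementary
counterpart of the observation in \cite[Section 4.1]{BZ} that the obstruction,
which is twice a generator of $H^4(\Z_4;\Z)\cong\Z_4$, becomes zero with
$\mathbb F_2$-coefficients.

\subsection{Curves}

The family \eqref{eq:q} has four parameters for the four equations
\eqref{eq:square} because $x$ and $y$ range over a plane. On a curve it would
have only two. The argument therefore says nothing about the square peg
problem.

\end{document}
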